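\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\epsilon}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\U}{\mathbb U}
\newcommand{\wt}{\mathbf a}
\newcommand{\dist}{\mathbf d}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\gw}{\mathbf t}
\newcommand{\un}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tb}{\overline{\tau}}
\newcommand{\ts}{\widetilde{\tau}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf THE RANGE OF A NEAR-CRITICAL WALK ON A REGULAR TREE:\\ SCALING LIMITS FOR ARBITRARY WEIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
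\maketitle

\begin{abstract}
A walk on the infinite rooted tree steps to the parent of its position with probability $1/2-\ee$ and to the $i$-th child with probability $(1/2+\ee)a_i$. It is conditioned never to fall below the root. For fixed weights $(a_i)$, Duquesne (2005) obtained a Brownian limit for the range as $\ee\to0$. We let the weights depend on $\ee$ in an arbitrary way, and we find every limit of the range, with edges of length $\ee$, as a measured metric space. Put $\delta=1-\max_i a_i$. The contour processes have the Brownian limit if and only if $\delta/\ee\to\infty$. When $\delta/\ee\to\lambda\in(0,\infty)$, the limit is a real tree of dimension one, obtained by gluing the branches of a Brownian tree up to their first Poisson mark. When $\delta/\ee\to0$ it is a half-line, whose mass measure undergoes a second transition at $\delta\asymp\ee/\log(1/\ee)$. The proofs rest on a law of large numbers for the range that is uniform in the weights. We also correct the formula for the limiting contour in the case of fixed weights.

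\medskip
\noindent{\it MSC 2020 subject classifications:} 60F17, 60J80, 05C05, 05C81.

\medskip
\noindent{\it Key words and phrases:} continuum random tree, contour process, phase transition, Poisson snake, random walk, range, regular tree.
\end{abstract}

\section{Introduction.}

When a random walk on a tree is at or near the boundary between recurrence and transience, the set of sites that it visits tends to look like a continuum random tree. Duquesne \cite{Du} studied this for slightly transient walks on regular trees, and later work has mostly dealt with exactly critical walks. On Galton--Watson trees, the height of such a walk is treated by Peres and Zeitouni \cite{PZ} and Dembo and Sun \cite{DS}. Its range is treated by A\"id\'ekon and de Raph\'elis \cite{AR} in the diffusive case and by de Raph\'elis \cite{Ra} in the subdiffusive case. Duquesne, Khanfir, Lin and Torri \cite{DKLT} give a general method for passing from the height to the range, and they consider branching random walks; see Duquesne and Khanfir \cite{DK} and Duquesne and Rebei \cite{DR} for recent extensions. In all of these papers, the rule by which the walk chooses among the children of a vertex (or the law of that rule) stays fixed as the scale grows. Here we return to the model of \cite{Du} and remove this assumption. This gives the exact domain of validity of the Brownian limit, and new limits outside that domain.

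Let $\U$ be the tree of finite words on the alphabet $\{1,2,\ldots\}$, rooted at the empty word $\varnothing$. Let $\ee\in(0,1/4]$, and let $\wt=(a_i)_{i\ge1}$ be a probability vector such that
\[
\delta:=1-\max_i a_i>0 .
\]
A particle starts at $\varnothing$. From the word $v$ it moves to $vi$ with probability $(1/2+\ee)a_i$, and it erases the last letter with probability $1/2-\ee$. It is killed if it tries to erase a letter at $\varnothing$. We write $W=(W_n)_{n\ge0}$ for its trajectory conditioned on survival, and $\tau=\{W_n;n\ge0\}$ for the range, which inherits the lexicographical order of $\U$. As in \cite{Du}, set
\begin{equation}\label{gamma}
1/\gamma=\E\big[(1+X_1+X_1X_2+X_1X_2X_3+\cdots)^{-1}\big],
\end{equation}
where $X_j=a_{i_j}$ and the letters $i_1,i_2,\ldots$ are independent with law $\wt$. {\bf Throughout the paper, $\ee$ tends to $0$ along a sequence and $\wt$ is an arbitrary function of $\ee$.} Thus $\delta$ and $\gamma$ depend on $\ee$, although the notation does not show it.

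The following table summarizes the results, which are stated in Section \ref{statements}. The last column gives the order of the number of vertices of $\tau$ below height $1/\ee$.
\begin{center}
\begin{tabular}{lll}
\hline
Regime & Limit of the rescaled range & Size\\ \hline
$\delta\gg\ee$ & Brownian tree & $\ee^{-2}/\gamma$\\
$\delta\sim\lambda\ee$ & tree $\cT_\lambda$ of dimension one & $\ee^{-1}\log(1/\ee)$\\
$\ee/\log(1/\ee)\ll\delta\ll\ee$ & half-line with a random density & $\delta\ee^{-2}\log(1/\ee)$\\
$\delta\ll\ee/\log(1/\ee)$ & half-line with Lebesgue measure & $\ee^{-1}$\\ \hline
\end{tabular}
\end{center}
Fixed weights belong to the first line. In that line we obtain the convergence of the left and right contour processes, as in \cite{Du}. To our knowledge, the case $\delta\to0$ has not been treated before. Our theorems do not contain the results on random environments and branching walks quoted above.

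Let us outline the proof. Following \cite{Du}, we regard $|W|$ as the contour of a fictive tree whose vertices carry independent labels with law $\wt$. The range is obtained by identifying the vertices whose ancestral lines spell the same word. Two lines that separate in the fictive tree remain identified for a further distance that is typically at most of order $1/\delta$. Comparing this with the macroscopic scale $1/\ee$ gives the first transition.

The main work is to count the vertices of the range when $\delta\to0$. The proportion of steps that discover a new vertex then tends to zero, so an error that is small compared with the number of steps is not good enough. We mark the vertices whose label is not the most likely letter, and we cut the fictive tree at the marks. Up to a negligible error, each piece contributes its height to the range. These heights are independent and have a truncated tail of order $1/j$, which produces the logarithm and the second transition.

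Several tools are borrowed. The fictive tree and its shuffling come from \cite{Du}. The passage from sampled vertices to height processes follows Theorem 20 of Aldous \cite{Al}, which is also used in \cite{Du}. Tightness by domination of pseudo-metrics appears in \cite{DKLT}. Lemma \ref{mto} is a form of size-biasing \cite{LPP}. Cutting a tree at rare marks is the allelic decomposition studied by Bertoin \cite{Be}, and the marked Brownian tree from which we build $\cT_\lambda$ is that of the Poisson snake of Abraham and Serlet \cite{AS}.

Section 2 contains the definitions and the three theorems. Section \ref{comb} collects exact formulas. The limit theorems are proved in Sections \ref{contourproof} and \ref{metricproof}, using the law of large numbers, whose proof is deferred to Section \ref{llnproof}.

\section{Preliminaries and definitions}

\subsection{Trees and their encodings}

In a rooted ordered tree, $|v|$ is the height of $v$, $v\wedge v'$ is the youngest common ancestor of $v$ and $v'$, $\dist$ is the graph distance and $<$ is the lexicographical order. A vertex counts as one of its own ancestors and descendants. Its {\it rank} is the number of vertices that precede it. All our trees are either finite, or locally finite with a single infinite line of descent.

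For such a tree $t$, let $v_r$ be the vertex of rank $r$. The {\it height process} is $H_r(t)=|v_r|$. The {\it contour process} $C(t)$ is the height of a particle that goes around $t$ from left to right at unit speed. The same processes for the mirror image of $t$ are denoted by $H^\bullet(t)$ and $C^\bullet(t)$.

The particle first visits $v_r$ at time $2r-H_r$. It then descends to height $H_{r+1}-1$ and steps up to $v_{r+1}$. The vertices visited at integer times $i\le j$ are at distance $C_i+C_j-2\min_{[i,j]}C$, and the analogous formula with $H$ and ranks holds up to an error of at most $2$.

Processes converge in law for the topology of locally uniform convergence. We write $O_P$ and $o_P$ for orders of magnitude in probability. The letter $K$ stands for a constant that depends only on its subscripts. We shall use the following consequence of the preceding paragraph.

\medskip\noindent
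{\bf (CH)} {\it Let $\ee c_\ee\to\infty$. If one of the processes $\ee C_{c_\ee s}$ and $\ee H_{\lfloor c_\ee s/2\rfloor}$, $s\ge0$, has a continuous limit in law, then their difference tends to $0$ in probability, locally uniformly.}

\medskip\noindent
Indeed, in either case the shifts $H_r$ are $O_P(1/\ee)=o_P(c_\ee)$ on bounded intervals of $s$.

\subsection{The limiting trees}

Let $B$ be a standard Brownian motion with drift $-2$, started at $0$, and set
\[
I_t=\inf_{s\le t}B_s,\qquad D=B-2I .
\]
The process $D$ is a Brownian motion with drift $2$ conditioned to stay positive \cite{RP}. It codes a real tree $\cT_\infty$, the quotient of $[0,\infty)$ by the pseudo-metric
\[
d_\infty(s,t)=D_s+D_t-2\min_{[s,t]}D .
\]
On compact intervals of $(0,\infty)$, the law of $D$ is absolutely continuous with respect to a Wiener measure. Hence, for fixed distinct positive times $t_1,\ldots,t_k$, the subtree spanned by these times and the root is a.s.\ binary, with $k$ leaves and positive edge lengths.

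Let $\lambda\in[0,\infty)$. Given $D$, place Poisson marks on the skeleton of $\cT_\infty$, with intensity $\lambda$ times the length measure. Let $\Pi_t$ be the set of marks on the ancestral line of $t$, and define
\begin{align*}
g(s,t)&=\min\big(D_s,\ D_t,\ \inf\{\text{height of }\xi:\ \xi\in\Pi_s\triangle\Pi_t\}\big),\\
d_\lambda(s,t)&=D_s+D_t-2g(s,t).
\end{align*}
In words, two ancestral lines stay glued above their branching point until one of them meets a mark. We have
\[
g(s,t)\ge\min\big(g(s,r),g(r,t)\big)\quad\text{and}\quad \min_{[s,t]}D\le g(s,t)\le\min(D_s,D_t).
\]
So $d_\lambda$ is a $0$-hyperbolic pseudo-metric, and it is continuous because $d_\lambda\le d_\infty$. The quotient $\cT_\lambda$ of $[0,\infty)$ by $d_\lambda$ is therefore a real tree, which we root at the class of $0$. Its closed balls are compact since $D_t\to\infty$. Note that $\cT_0$ is the half-line.

For $\theta\in[0,1]$ and $\lambda\in[0,\infty]$, let $\nu_\theta$ be the image on $\cT_\lambda$ of the Stieltjes measure of
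\[
F_t=\theta t+(1-\theta)\max_{s\le t}D_s .
\]

\subsection{Statement of the main results}\label{statements}

\begin{theorem}\label{A}
Let $Y$ and $Y^\bullet$ be independent copies of $B-3I$.

$(i)$ If $\delta/\ee\to\infty$, then
\begin{align*}
\big(\ee C_{s/(\gamma\ee^2)}(\tau),\ \ee C^\bullet_{s/(\gamma\ee^2)}(\tau)\big)_{s\ge0}&\xrightarrow{\ (d)\ }(Y,Y^\bullet),\\
\big(\ee H_{\lfloor s/(2\gamma\ee^2)\rfloor}(\tau),\ \ee H^\bullet_{\lfloor s/(2\gamma\ee^2)\rfloor}(\tau)\big)_{s\ge0}&\xrightarrow{\ (d)\ }(Y,Y^\bullet).
\end{align*}

$(ii)$ If $\liminf\delta/\ee<\infty$, there is no time scale $c_\ee$ for which $(\ee C_{c_\ee s}(\tau))_{s\ge 0}$ or $(\ee H_{\lfloor c_\ee s\rfloor}(\tau))_{s\ge0}$ converges in law to $Y$.
\end{theorem}

The next two theorems cover all weights. Put
\[
\kappa=\frac1\ee+\frac1{2\gamma\ee^2}.
\]

\begin{theorem}\label{B}
$(i)$ Suppose that $\delta/\ee\to\lambda\in[0,\infty]$ and $(1+2\gamma\ee)^{-1}\to\theta\in[0,1]$. Give each edge of $\tau$ length $\ee$ and each vertex mass $1/\kappa$. Then, for every $x>0$, the closed ball of radius $x$ about the root converges in law to that of $(\cT_\lambda,\nu_\theta)$, for the pointed Gromov--Hausdorff--Prokhorov topology of \cite{ADH}.

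$(ii)$ Almost surely, the Hausdorff dimension of $\cT_\lambda$ is $1$ if $\lambda<\infty$ and $2$ if $\lambda=\infty$. The laws of the spaces $(\cT_\lambda,\nu_1)$, $\lambda\in[0,\infty]$, are pairwise distinct.
\end{theorem}

\begin{theorem}\label{C}
$(i)$ Let $R_n=\#\{W_0,\ldots,W_n\}$. For any choice of the weights and any $T>0$,
\[
\frac1\kappa\ \max_{n\le T/\ee^2}\Big|R_n-\max_{k\le n}|W_k|-\frac n{2\gamma}\Big|\longrightarrow0\quad\text{in probability.}
\]

$(ii)$ One has $\delta\le1/\gamma\le1$. If $\delta\le1/2$, then $|1/\gamma-\delta\log(1/\delta)|\le K\delta$, with an absolute constant $K$.
\end{theorem}

\noindent These statements call for a few comments.

{\bf (a)} Every sequence of weights has a subsequence that satisfies the hypotheses of Theorem \ref{B}$(i)$, so that theorem lists all the limit points. By Theorem \ref{C}$(ii)$, $\theta=1$ whenever $\lambda>0$. If $\lambda=0$ and $\delta\log(1/\delta)/\ee\to c\in[0,\infty]$, then $\theta=c/(2+c)$, read as $1$ if $c=\infty$. In that case $\nu_\theta$ has density $1-\theta+\theta\ell^y$ on the half-line, where $\ell^y$ is the total occupation density of $D$ at level $y$.

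{\bf (b)} For fixed weights, Theorem \ref{A} gives the limit $Y_{\gamma s}$ on the time scale $\ee^{-2}$. Theorem 2.1 of \cite{Du} displays $2D_{\gamma s}$ instead, that is, $2B-4I$ in place of $B-3I$. That formula needs correcting. In the proof of Lemma 3.6 of \cite{Du}, the height process of a geometric Galton--Watson forest is assigned the limit $2(B-I)$. The contour of this forest is a reflected simple random walk, so the limit is $B-I$. Adding the contribution $-2I$ of the infinite line gives $B-3I$.

Here is a check. By Lemmas \ref{mto} and \ref{newprob} below, the mean number of vertices of $\tau$ at height $y/\ee$ is asymptotic to $(1-e^{-4y})/(4\gamma\ee)$. The two rescaled contours together thus have mean occupation density $(1-e^{-4y})/(2\gamma)$ in the limit. This is the value for two copies of $Y_{\gamma s}$, whereas two copies of $2D_{\gamma s}$ give $(1-e^{-2y})/(2\gamma)$.

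{\bf (c)} The argument of \cite{Du} uses the claim that, once siblings are sorted by label, the map from the fictive tree to $\U$ is increasing. This fails when two siblings have the same label and the elder has a child. Step 2 of Section \ref{contourproof} avoids the difficulty. The only results of \cite{Du} that we assume are its Lemmas 3.1 and 3.2.

{\bf (d)} Uniform convergence of contours cannot hold in general when $\lambda<\infty$. Take $\wt=(1-\lambda\ee,\lambda\ee,0,\ldots)$ with $\lambda>0$. With probability bounded below, the range contains the word made of $\lfloor1/\ee\rfloor$ ones. The left contour then climbs to this word in time $1/\ee=o(\kappa)$. For this reason Theorem \ref{B} concerns measured metric spaces. We do not describe the planar order in that regime.

\section{Proof of the main results}

\subsection{Combinatorial results}\label{comb}

Put $m=(1-2\ee)/(1+2\ee)$, so that $\ee\le1-m\le4\ee$. Let $\mu(k)=(1/2+\ee)(1/2-\ee)^k$, $k\ge0$, be the geometric law with mean $m$. Take independent Galton--Watson trees with offspring law $\mu$ and roots $s_0,s_1,\ldots$, and make $s_{j+1}$ an additional, last child of $s_j$. The result is the {\it fictive tree} $\tb$, and the $s_j$ form its {\it spine}.

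Give each vertex other than the root an independent {\it label} with law $\wt$. The {\it track} $\Tr(w)$ of $w$ is the word formed by the labels on its ancestral line. Let $w(n)$ be the vertex occupied at time $n$ by the left contour particle of $\tb$. Lemmas 3.1 and 3.2 of \cite{Du} state that $W$ can be realized as
\[
W_n=\Tr(w(n)),\qquad n\ge0 ,
\]
and we adopt this realization. The map $\Tr$ preserves heights and does not increase distances. We write $S_n=|W_n|$, and $\gw$ denotes a Galton--Watson tree with offspring law $\mu$, labelled in the same way.

Change the sign of the steps of $S$ that go from some $s_j$ to $s_{j+1}$. This gives a random walk $V$ whose steps are $\pm1$ with probabilities $1/2\mp\ee$, and $S_n=V_n-2\min_{k\le n}V_k$. Let $\sigma_x$ be the time of the first visit to $s_{\lfloor x/\ee\rfloor}$. It is the hitting time of $-\lfloor x/\ee\rfloor$ by $V$. By Donsker's theorem,
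\begin{equation}\label{donsker}
\Big(\big(\ee S_{\lfloor t/\ee^2\rfloor}\big)_{t\ge0},\ \ee^2\sigma_x\Big)\xrightarrow{\ (d)\ }\big(D,\ \inf\{t:B_t=-x\}\big).
\end{equation}

The {\it past} of a vertex $w$, written $\mathrm{past}(w)$, is the labelled ordered tree formed by $w$ and the vertices that precede it.

\begin{lemma}\label{mto}
For every $l\ge0$ and every nonnegative function $G$,
\begin{align*}
\E\sum_{w\in\tb,\,|w|=l}G(\mathrm{past}(w))&=(1+m+\cdots+m^l)\,\E\,G(\mathrm{past}(s_l)),\\
\E\sum_{w\in\gw,\,|w|=l}G(\mathrm{past}(w))&=m^l\,\E\,G(\mathrm{past}(s_l)).
\end{align*}
The factor $1+m+\cdots+m^l$ is at most $1/\ee$.
\end{lemma}

\pf An unlabelled past is coded by a nonnegative path from $0$ to $l$ that ends with an up-step, or by the empty path if $l=0$. Suppose that the path has $j$ down-steps, and put $\pi=(1/2+\ee)^{j+l}(1/2-\ee)^j$. Started from height $l$, the unconditioned particle survives with probability $1-m^{l+1}$. So $S$ begins with the given path with probability $\pi(1-m^{l+1})/(1-m)$.

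The path codes the past of $s_l$ if, in addition, $S$ never returns below $l$. This has probability $\pi(1-m)/(1-m)=\pi$. Finally, the contour of $\gw$ steps up with probability $1/2-\ee$, so it begins with the path with probability $m^l\pi$. In all three cases the labels are independent with law $\wt$. \cqfd

Call a vertex {\it new} if no earlier vertex has the same track. Thus $R_n$ is the number of new vertices visited by time $n$. For a word $v=v_1\ldots v_l$, put $a_v=a_{v_1}\cdots a_{v_l}$ and
\[
\phi(v)=\big(1+ma_{v_l}+m^2a_{v_l}a_{v_{l-1}}+\cdots+m^la_v\big)^{-1}.
\]
The first formula of the next lemma is also contained in Proposition 3.3 of \cite{Du}.

\begin{lemma}\label{newprob}
If $|v|=l$ and $a_v>0$, then
\[
\P(v\in\Tr(\gw))=m^la_v\,\phi(v)\quad\text{and}\quad\P(s_l\text{ is new}\mid\Tr(s_l)=v)=\phi(v).
\]
In particular,
\[
q_l:=\P(s_l\text{ is new})=\E\big[(1+mX_1+\cdots+m^lX_1\cdots X_l)^{-1}\big].
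\]
\end{lemma}

\pf Let $p(v)=\P(v\in\Tr(\gw))$. Consider the children of the root that have label $i$ and whose subtree contains the relative track $v$. Their number is geometric with mean $ma_ip(v)$. Hence $1/p(iv)=1+1/(ma_ip(v))$, and the first formula follows by induction. Now $p(v)$ is also the mean number of new vertices of $\gw$ with track $v$. By Lemma \ref{mto}, it equals $m^l\,\P(s_l\text{ is new},\ \Tr(s_l)=v)$. \cqfd

Let $\star$ be the smallest letter with $a_\star=1-\delta$. A vertex is {\it marked} if it has a label other than $\star$. It is {\it plain} if it has no marked ancestor. Any other vertex $w$ belongs to the {\it clan} of its youngest marked ancestor $y$, and its {\it depth} is $|w|-|y|$. Two vertices of the same clan and the same depth have the same track.

\subsection{Proof of Theorem \ref{A}$(i)$}\label{contourproof}

Let $\ts$ be obtained from $\tb$ by reordering the children of each vertex uniformly and independently.

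\begin{lemma}\label{shuffle}
The pair $(\ee C_{s/\ee^2}(\ts),\ee C^\bullet_{s/\ee^2}(\ts))_{s\ge0}$ converges in law to $(Y,Y^\bullet)$.
\end{lemma}

\pf Let $k_j$ and $k_j^\bullet$ be the numbers of children of $s_j$ to the left and to the right of $s_{j+1}$. These pairs are i.i.d., and each coordinate has mean $m/2$ and bounded variance. List the subtrees rooted at these children in the order in which the left, respectively right, contour meets them. They form two independent sequences of independent Galton--Watson trees with offspring law $\mu$, independent of the $(k_j,k_j^\bullet)$.

Code the left sequence by a copy $V'$ of $V$, in such a way that the $i$-th tree is explored while the running minimum of $V'$ equals $1-i$. That tree is attached to the spine at height $\alpha(i)=\min\{j:k_0+\cdots+k_j\ge i\}$. By the law of large numbers, $\ee\alpha(\lceil y/\ee\rceil)\to2y$ in probability, locally uniformly. For $k\ge0$ and $i=1-\min_{j\le k}V'_j$, we have
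\[
C_{k+i+\alpha(i)}(\ts)=V'_k-\min_{j\le k}V'_j+1+\alpha(i).
\]
For $k\le T/\ee^2$, the time shift $i+\alpha(i)$ is $O_P(1/\ee)$. The gaps between the successive times $k+i+\alpha(i)$ are uniformly $o_P(1/\ee)$. Since $C$ is $1$-Lipschitz, the rescaled left contour converges to $(B-I)+2(-I)$. The right side is treated in the same way with an independent walk. \cqfd

We now assume that $\delta/\ee\to\infty$, and we take Theorem \ref{C} for granted. Then $\gamma\ee\le\ee/\delta\to0$, so for every $T$,
\begin{equation}\label{llnB}
\max_{j\le T/\ee^2}\ee^2\,|2\gamma R_j-j|\longrightarrow0\quad\text{in probability.}
\end{equation}

\step{Step 1: truncation and sampling.} Fix $x>0$ and put $n=\lfloor x/\ee\rfloor$. Remove the strict descendants of $s_n$ from $\tb$ and from $\ts$, and call the resulting trees $\tb^x$ and $\ts^x$. Set
\[
\tau^x=\Tr(\tb^x),\qquad N=\#\tb^x=1+(\sigma_x+n)/2,\qquad M=\#\tau^x=R_{\sigma_x}.
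\]
By (\ref{donsker}) and (\ref{llnB}), $\ee^2N$ has a positive limit in law, and $\gamma M/N\to1$ in probability.

The contour of $\ts^x$ consists of an initial piece of $C(\ts)$ followed by a reversed initial piece of $C^\bullet(\ts)$, each of duration at most $2N$. Let $\omega(\eta)$ be the largest value of $\ee\dist(w,w')$ over vertices of $\ts^x$ whose ranks differ by at most $\eta N$. Here the root is given both ranks $0$ and $N$. Lemma \ref{shuffle} yields
\begin{equation}\label{modulus}
\lim_{\eta\to0}\limsup_{\ee\to0}\P(\omega(\eta)>\eta')=0\qquad\text{for all }\eta'>0 ,
\end{equation}
and the same holds for the mirror image.

Let $U_1,\ldots,U_k$ be independent uniform variables on $(0,1)$, independent of the labelled tree $\tb$. Let $y_i$ be the $\lceil U_iN\rceil$-th vertex of $\tb$, and let $z_i$ be the $\lceil U_iM\rceil$-th word discovered by $W$. Both are first visited at time $U_i\sigma_x+o_P(\ee^{-2})$; for $z_i$ this follows from (\ref{llnB}). Since $\Tr$ does not increase distances, (\ref{donsker}) gives
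\begin{equation}\label{close}
\ee\,\dist(z_i,\Tr(y_i))\longrightarrow0\quad\text{in probability.}
\end{equation}

\step{Step 2: coupling the two orders.} By (\ref{donsker}), the subtree of $\tb$ spanned by the root and the $y_i$ converges in law, after rescaling, to a binary tree with $k$ leaves and positive edge lengths. Put $l=\lfloor(\ee\delta)^{-1/2}\rfloor$, so that $\ee l\to0$ and $\delta l\to\infty$. With probability tending to one, the spanned subtree is binary, has $k$ leaves, and has all its edges longer than $l$. This event depends only on the $U_i$ and on the unlabelled tree $\tb$. We condition on these and suppose that the event holds.

At each of the $k-1$ branching points, read the first $l$ labels along each of the two outgoing branches. The $2(k-1)$ words so obtained are i.i.d., because they use disjoint sets of vertices. Two given words coincide with probability $(\sum_ia_i^2)^l\le(1-\delta)^l$, which tends to $0$. Order the two branches at each branching point as their words are ordered, breaking ties with fair coins. By symmetry, these are $k-1$ independent fair choices.

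A uniform shuffling induces exactly this law on the orders at the branching points. We can therefore construct $\ts$ so that it induces these choices and is conditionally a uniform shuffling. Off the event above, we shuffle independently. In this coupling, $(U_i)$ is independent of the pair $(\tb,\ts)$ of unlabelled trees.

If there is no tie, then $y_i$ precedes $y_j$ in $\ts$ exactly when $\Tr(y_i)<\Tr(y_j)$. The comparison is decided within distance $l$ of the branching point. The edges leading to the leaves have length of order $1/\ee$, so (\ref{close}) shows that, with probability tending to one, $z_i$ and $z_j$ are compared by the same letters. Thus, with probability tending to one, the $y_i$ in $\ts^x$ and the $z_i$ in $\tau^x$ are in the same order. No sampled vertex is then an ancestor of another, so the orders also agree in the mirror images.

\step{Step 3: comparing the height processes.} Call a quantity {\it negligible} if it tends to $0$ in probability when $\ee\to0$ and then $k\to\infty$. Work on the event that the orders agree, and renumber the samples in increasing order. Let $y_0$ and $y_{k+1}$ be the root of $\ts^x$, with ranks $0$ and $N$. Let $z_0=z_{k+1}=\varnothing$, with ranks $0$ and $M$.

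Before renumbering, the $y_i$ were i.i.d.\ uniform given $\ts^x$, and the $z_i$ were i.i.d.\ uniform given $\tau^x$. By the Glivenko--Cantelli theorem,
\begin{equation}\label{GC}
\max_j\Big|\frac{\mathrm{rank}(y_j)}N-\frac j{k+1}\Big|+\max_j\Big|\frac{\mathrm{rank}(z_j)}M-\frac j{k+1}\Big|\quad\text{is negligible.}
\end{equation}
By (\ref{modulus}), so are $\ee\max_j\dist(y_j,y_{j+1})$ and $\ee\max_{w\in\ts^x}\min_j\dist(w,y_j)$. Apply $\Tr$ and use (\ref{close}). It follows that $\ee\max_j\dist(z_j,z_{j+1})$ and $\ee\Delta$ are negligible, where
\[
\Delta=\max_{v\in\tau^x}\min_j\dist(v,z_j).
\]

Let $v\in\tau^x$ satisfy $\mathrm{rank}(z_j)\le\mathrm{rank}(v)<\mathrm{rank}(z_{j+1})$. Then $v$ descends from $z_j\wedge z_{j+1}$. Moreover, for every $i$, the vertex $v\wedge z_i$ is an ancestor of $z_j$ or of $z_{j+1}$. Hence
\[
|z_j\wedge z_{j+1}|\le|v|\le\max(|z_j|,|z_{j+1}|)+\Delta ,
\]
and $|v|$ differs from $|z_j|$ by at most $\dist(z_j,z_{j+1})+\Delta$. Together with (\ref{modulus}), (\ref{close}) and (\ref{GC}), this shows that
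\begin{equation}\label{compare}
\sup_{0\le s<1}\ee\,\big|H_{\lfloor sM\rfloor}(\tau^x)-H_{\lfloor sN\rfloor}(\ts^x)\big|\quad\text{is negligible.}
\end{equation}
The same argument applies, in the same coupling, to $H^\bullet$.

\step{Step 4: conclusion.} Every word of $\tau\setminus\tau^x$ is a strict descendant of $\Tr(s_n)$, which has height $n$. So the two height processes of $\tau$ agree with those of $\tau^x$ until they first reach $n$. The same is true of $\ts$ and $\ts^x$.

Fix $T$. For large $x$, it is unlikely that $Y$ or $Y^\bullet$ reaches $x-1$ before time $T+1$. Now use (\ref{compare}), (\ref{modulus}) and $\gamma M/N\to1$. They show that the difference
\[
\sup_{s\le T}\ee\,\big|H_{\lfloor s/(2\gamma\ee^2)\rfloor}(\tau)-H_{\lfloor s/(2\ee^2)\rfloor}(\ts)\big|,
\]
and its mirror analogue, tend to $0$ in probability when $\ee\to0$, then $k\to\infty$, then $x\to\infty$. The laws of $\tau$ and $\ts$ do not depend on $k$ or $x$. Lemma \ref{shuffle} and (CH) therefore give the convergence of the height processes of $\tau$. Since $\ee/(\gamma\ee^2)\to\infty$, (CH) then gives the convergence of its contours. \cqfd

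\subsection{Proof of Theorem \ref{B} and of Theorem \ref{A}$(ii)$}\label{metricproof}

Put $d^\ee(s,t)=\ee\,\dist(W_{\lfloor s/\ee^2\rfloor},W_{\lfloor t/\ee^2\rfloor})$.

\begin{lemma}\label{metric}
If $\delta/\ee\to\lambda\in[0,\infty]$, then $d^\ee$ converges in law to $d_\lambda$, jointly with (\ref{donsker}).
\end{lemma}

\pf The quantity $d^\ee(s,s')$ is at most twice the oscillation of $\ee S_{\lfloor\cdot/\ee^2\rfloor}$ between $s$ and $s'$. Also,
\[
|d^\ee(s,t)-d^\ee(s',t')|\le d^\ee(s,s')+d^\ee(t,t').
\]
So (\ref{donsker}) gives tightness, with continuous limits. It remains to identify the finite-dimensional laws.

We may suppose that (\ref{donsker}) holds almost surely, and we condition on the unlabelled trees. Fix distinct positive times $t_1,\ldots,t_k$, and put $y_i=w(\lfloor t_i/\ee^2\rfloor)$. The subtree spanned by the root and the $y_i$ converges, in shape and in rescaled edge lengths, to the corresponding subtree of $\cT_\infty$.

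Suppose that $\lambda=\infty$. The nonnegative difference $|\Tr(y_i)\wedge\Tr(y_j)|-|y_i\wedge y_j|$ is at least $l$ with probability at most $(1-\delta)^l$. It is thus $o_P(1/\ee)$, as required.

Suppose that $\lambda<\infty$. The vertices of the spanned subtree are marked independently with probability $\delta$. So the marks converge to a Poisson process of intensity $\lambda$ on the limiting subtree. The probability that two of them have the same height is at most $k^2\delta^2\max_i|y_i|$, which tends to $0$.

Assume that their heights are distinct. Above $y_i\wedge y_j$, the two ancestral lines carry the label $\star$ until one of them meets a mark. At that height, if both lines reach it, their labels differ. Hence $|\Tr(y_i)\wedge\Tr(y_j)|$ is within $1$ of the minimum of $|y_i|$, $|y_j|$ and the least height of a mark lying on exactly one of the two lines. After multiplication by $\ee$, these minima converge jointly in law to the $g(t_i,t_j)$. \cqfd

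\noindent{\bf Proof of Theorem \ref{B}$(i)$:} By Theorem \ref{C}$(i)$, $\kappa^{-1}R_{\lfloor t/\ee^2\rfloor}$ converges to $F_t$, jointly with the convergences of Lemma \ref{metric}. Suppose that all these hold almost surely, together with the convergence of $\ee^2\sigma_{x+1}$. Choose $T$ larger than the limit of $\ee^2\sigma_{x+1}$. After time $T$, the process $D$ stays above $x$, and so does $\ee S_{\lfloor\cdot/\ee^2\rfloor}$ for small $\ee$.

Map $t\in[0,T]$ to the highest ancestor of $W_{\lfloor t/\ee^2\rfloor}$ that lies in the ball of radius $x$. Do the same in $\cT_\lambda$. These maps are onto the two balls. In the limit, the induced pseudo-metric is
\[
\min(D_s,x)+\min(D_t,x)-2\min(g(s,t),x),\qquad g(s,t)=\tfrac12\big(D_s+D_t-d_\lambda(s,t)\big).
\]
The discrete one is given by the same formula, up to $O(\ee)$, so it converges uniformly.

The measure on the discrete ball is the image of $\kappa^{-1}\un_{\{\ee S_{\lfloor t/\ee^2\rfloor}\le x\}}\,dR_{\lfloor t/\ee^2\rfloor}$, where the root is counted at time $0$. This measure converges weakly to $\un_{\{D_t\le x\}}\,dF_t$, because neither $dt$ nor $d(\max_{s\le t}D_s)$ charges $\{t:D_t=x\}$. We thus have pseudo-metrics on $[0,T]$ converging uniformly to a continuous limit, and finite measures on $[0,T]$ converging weakly. This implies the Gromov--Hausdorff--Prokhorov convergence of the quotients. \cqfd

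\begin{lemma}\label{pack}
Suppose that $\delta/\ee\le\Lambda<\infty$. For $x>0$ and $0<r\le1/2$, let $P_\ee(x,r)$ be the largest number of points, at mutual distances greater than $r$, in the ball of radius $x$ about the root of $(\tau,\ee\dist)$. Then
\[
\limsup_{\ee\to0}\E P_\ee(x,r)\le K_{x,\Lambda}\,r^{-1}\log(1/r).
\]
\end{lemma}

\pf Let $h=\lfloor r/(4\ee)\rfloor$. Let $\mathcal N_l$ be the set of words of $\tau$ of height $l$ that have a descendant in $\tau$ at height $l+h$. Every point of the ball is at graph distance less than $2h$ from some $\mathcal N_l$, with $l\le x/\ee$ a multiple of $h$. So $P_\ee(x,r)$ is at most the total size of these sets.

A word of $\mathcal N_l$ is the track of a vertex of $\tb$ that has a descendant at height $l+h$. If this vertex is plain, the word is $\star^l$. Otherwise the word is determined by the root $y$ of its clan. This $y$ is marked, has height at most $l$, and has a descendant at height $l+h$.

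On average there are at most $\delta l$ such $y$ on the spine. The tree $\gw$ reaches generation $i$ with probability $m^i/(1+m+\cdots+m^i)\le1/(i+1)$. The mean number of vertices of $\tb$ at any given height is at most $1/\ee$. Therefore
\[
\E\,\#\mathcal N_l\le1+\delta l+\frac\delta\ee\sum_{j=1}^l\frac1{l+h-j+1}\le1+\Lambda x+\Lambda\log(1+l/h).
\]
Sum over the at most $1+x/(\ee h)$ values of $l$. \cqfd

\noindent{\bf Proof of Theorems \ref{B}$(ii)$ and \ref{A}$(ii)$:} Suppose that $\delta/\ee$ is bounded. Consider random maps from $[0,\infty)$ to $(\tau,\ee\dist)$ that send $0$ to the root. Suppose that the induced pseudo-metrics converge in law to a continuous pseudo-metric $d$. The largest number of points at mutual distances greater than $r$ in an open ball about the root is lower semicontinuous under this convergence. By Fatou's lemma, it satisfies the bound of Lemma \ref{pack} for $d$. By Markov's inequality and the Borel--Cantelli lemma, each such ball is a.s.\ covered by $j^32^j$ balls of radius $2^{-j}$, for all large $j$. So the quotient by $d$ has Hausdorff dimension at most $1$.

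By Lemma \ref{metric}, this applies to $\cT_\lambda$ for $\lambda<\infty$. That tree contains a segment, so its dimension is $1$.

The trees coded by $D$ and by $Y$ are made of a half-line and countably many trees coded by the excursions of $B-I$. The excursion measure of $B-I$ is absolutely continuous with respect to It\^o's measure, under which the coded tree has Hausdorff dimension $2$ almost everywhere \cite{DLG}. So both trees have dimension $2$.

If Theorem \ref{A}$(ii)$ were false, we could pass to a subsequence along which $\delta/\ee$ is bounded, and parametrize $\tau$ by its contour or by rank. The first paragraph would then show that the tree coded by $Y$ has dimension at most $1$, a contradiction.

Finally, put $e=\min(D_s,D_t)-\min_{[s,t]}D$. The definition of $d_\lambda$ gives
\[
\E[d_\lambda(s,t)\mid D]=|D_s-D_t|+2\int_0^e\big(1-\exp(-2\lambda y)\big)\,dy .
\]
Integrate over the pairs $(s,t)$ with $D_s,D_t\le1$. We find that the mean of the $\nu_1\otimes\nu_1$-integral of the distance over the unit ball of $\cT_\lambda$ is strictly increasing in $\lambda\in[0,\infty]$. This mean is finite, because the time spent by $D$ below $1$ is at most the hitting time of $-1$ by $B$, which has all moments. So the laws are distinct. \cqfd

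\subsection{Proof of Theorem \ref{C}}\label{llnproof}

For $0<b\le1$, put $A_j(b)=1+b+\cdots+b^j$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
(j+1)\,b^{j/2}\le A_j(b)\le j+1 .
\end{equation}
We write $L=\log(1/\delta)$.

\medskip
\noindent{\bf Proof of $(ii)$:} Since $X_j\le1-\delta$, the series in (\ref{gamma}) lies between $1$ and $1/\delta$. Now let $\delta\le1/2$. With probability $\delta(1-\delta)^j$, the first $j$ letters equal $\star$ and the next one does not. Then $X_{j+1}\le\delta$, so the series lies between $A_j(1-\delta)$ and $A_j(1-\delta)+1$. Since $1/A-1/(A+1)\le A^{-2}$, (\ref{amgm}) gives
\[
0\le\delta\sum_{j\ge0}\frac{(1-\delta)^j}{A_j(1-\delta)}-\frac1\gamma\le\delta\sum_{j\ge0}\frac1{(j+1)^2}.
\]
By (\ref{amgm}) again, the sum on the left lies between $\sum_j(1-\delta)^j/(j+1)$ and $\sum_j(1-\delta)^{j/2}/(j+1)$. Both equal $L+O(1)$. \cqfd

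\noindent{\bf Proof of $(i)$:} The sequences $R_n$ and $\max_{k\le n}S_k+n/(2\gamma)$ are nondecreasing. After rescaling, the second one is tight with continuous limits. It is therefore enough to fix $t>0$, put $n=\lfloor t/\ee^2\rfloor$, and show that
\begin{equation}\label{goal}
R_n=\max_{k\le n}S_k+\frac n{2\gamma}+o_P(\kappa).
\end{equation}
Let $\cV$ be the set of vertices of $\tb$ visited by time $n$. It is an initial segment for the lexicographical order, and it does not depend on the labels. Its size is
\[
J=1+(n+S_n)/2=n/2+O_P(1/\ee).
\]
By (\ref{donsker}), we may fix a large $x$ and work on the event that all vertices of $\cV$ have height at most $x/\ee$.

By passing to subsequences, we may assume that $\delta/\ee\to\lambda\in[0,\infty]$ and that one of the following cases holds, for some constant $\delta_0>0$ or $c>0$:
\[
\text{(I)}\ \ \delta\ge\delta_0;\qquad\text{(II)}\ \ \delta\to0\text{ and }\delta L/\ee\to0;\qquad\text{(III)}\ \ \delta\to0\text{ and }\delta L\ge c\ee .
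\]

\step{Case (I).} Here $\kappa\asymp\ee^{-2}$, and we must show that $R_n-J/\gamma=o_P(\ee^{-2})$. Fix $h\ge1$. For $|w|\ge h$, let $\chi(w)=1$ if $w$ is new within the subtree of its ancestor at height $|w|-h$, and let $\chi(w)=0$ otherwise. A new vertex has $\chi(w)=1$. The subtree of $s_{l-h}$ is a copy of $\tb$, so $\E\chi(s_l)=q_h$. Put $\eta_h=(1-\delta_0)^h/\delta_0$. By Lemma \ref{newprob}, for $l\ge h$,
\[
0\le q_h-q_l\le\eta_h,\qquad|q_h-1/\gamma|\le\eta_h+h(1-m^h).
\]
By Lemma \ref{mto}, the mean number of vertices with height in $[h,x/\ee]$ that have $\chi=1$ but are not new is at most $x\eta_h\ee^{-2}$. The mean number of vertices of height less than $h$ is at most $h^2$. Since $\eta_h\to0$ as $h\to\infty$, it remains to prove that, for fixed $h$,
\begin{equation}\label{levels}
\sum_{h\le l\le x/\ee}\E|\Sigma_l|=o(\ee^{-2}),\qquad\text{where}\quad\Sigma_l=\sum_{w\in\cV,\,|w|=l}(\chi(w)-q_h).
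\end{equation}

List in increasing order the vertices of height $l-h$ that are not on the spine. Their mean number is at most $1/\ee$. Let $\zeta_i$ be the number of descendants at height $l$ of the $i$-th one, and let $\xi_i$ be the sum of $\chi-q_h$ over these descendants. Given the tree up to height $l-h$, the pairs $(\xi_i,\zeta_i)$ are i.i.d. The second formula of Lemma \ref{mto} gives $\E\xi_i=0$. Also $|\xi_i|\le\zeta_i$, and $\E\zeta_i^2\le1+2h$ because $\mu$ has variance at most $2$.

Let $\zeta_*$ be the number of descendants of $s_{l-h}$ at height $l$, so that $\E\zeta_*\le h+1$. As $\cV$ is an initial segment,
\[
|\Sigma_l|\le\max_j|\xi_1+\cdots+\xi_j|+\max_i\zeta_i+\zeta_* .
\]
Doob's inequality gives $\E|\Sigma_l|\le3\sqrt{(1+2h)/\ee}+h+1$, and (\ref{levels}) follows.

\step{Estimates common to Cases (II) and (III).} We first count the new plain vertices of $\cV$. Their number is one plus the greatest height of a plain vertex of $\cV$. If $\lambda=0$, the first highest vertex of $\cV$ is plain with conditional probability at least $1-\delta x/\ee$, which tends to $1$. If $\lambda>0$, then $1/\ee=o(\kappa)$ by $(ii)$. In both cases, the number of new plain vertices in $\cV$ is $\max_{k\le n}S_k+o_P(\kappa)$.

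Let $R'$ be the number of new vertices of $\cV$ that are not plain. To obtain (\ref{goal}), we must prove that
\begin{equation}\label{goal2}
R'=n/(2\gamma)+o_P(\kappa).
\end{equation}
Call a vertex a {\it leader} if it is the first vertex of its depth in its clan. Every vertex counted by $R'$ is a leader. Put $b=m(1-\delta)$ and $A_j=A_j(b)$.

Let $0\le j<l\le x/\ee$. The vertex $s_l$ belongs to a clan and has depth $j$ with probability $\delta(1-\delta)^j$. Condition on this event. Then $s_l$ is a leader exactly when it is new in the subtree of $s_{l-j}$, where its track is $\star^j$. By Lemma \ref{newprob}, this has probability $1/A_j$. On the other hand, the label of $s_{l-j}$ has weight at most $\delta$, so
\[
1/\phi(\Tr(s_l))\le A_j+\delta\sum_{i\ge0}(1-\delta)^i=A_j+1 .
\]
Hence $s_l$ is a leader that is not new with conditional probability at most $A_j^{-2}$. Since $m^{-j}\le K_x$, (\ref{amgm}) gives
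\[
\frac{(1-\delta)^j}{A_j}\le K_x\,\frac{e^{-\delta j/2}}{j+1},\qquad\frac{(1-\delta)^j}{A_j^2}\le\frac{K_x}{(j+1)^2}.
\]
Sum over $j$, apply Lemma \ref{mto}, and sum over $l$. Counting only vertices of height at most $x/\ee$, we obtain, for every integer $h\ge0$ with $\delta(h+1)\le1$,
\begin{align}
\E\,\#\{\text{leaders that are not new}\}&\le K_x\,\delta\ee^{-2},\label{notnew}\\
\E\,\#\{\text{leaders of depth at least }h\}&\le K_x\,\delta\ee^{-2}\Big(1+\log\frac1{\delta(h+1)}\Big).\label{deep}
\end{align}

\step{Case (II).} By (\ref{deep}) with $h=0$, $R'=O_P(\delta L\ee^{-2})=o_P(1/\ee)$. By $(ii)$, $n/\gamma=o(1/\ee)$ as well. So (\ref{goal2}) holds.

\step{Case (III).} Now $\kappa\asymp\delta L\ee^{-2}$. Choose
\[
h=\Big\lfloor\frac1{L\max(\delta,\ee)}\Big\rfloor .
\]
For small $\ee$ we have $c/(\delta L^2)-1\le h\le1/(\delta L)$. Therefore
\[
\log h\sim L,\qquad\log\frac1{\delta(h+1)}=O(\log L),\qquad h\delta\to0,\qquad h\ee\to0 .
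\]
Let $R''$ be the number of leaders in $\cV$ of depth less than $h$. By (\ref{notnew}) and (\ref{deep}), $R'-R''=o_P(\kappa)$.

Let $y_1<y_2<\cdots$ be the marked vertices off the spine. Let $\ell_i\le h$ be the number of leaders of depth less than $h$ in the clan of $y_i$. We claim that the $\ell_i$ are i.i.d. First reveal the whole labelled tree except for the strict descendants of the $y_i$. Then, for $i=1,2,\ldots$, reveal the clan of $y_i$ and the marked children of its members. At stage $i$, the vertex $y_i$ is already known: it is the first revealed marked vertex off the spine whose clan has not been explored. None of its strict descendants has been revealed. By the branching property, its subtree is a copy of $\gw$, independent of all that has been seen. This proves the claim.

By Lemma \ref{newprob}, for $j<h$,
\[
\P(\ell_1>j)=\P(\star^j\in\Tr(\gw))=\frac{b^j}{A_j}\in\Big[\frac{b^j}{j+1},\ \frac1{j+1}\Big].
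\]
Since $b^h\to1$, we get $\E\ell_1\sim\log h\sim L$ and $\E\ell_1^2\le2h$. For deterministic $k\asymp\delta\ee^{-2}$, the variance of $(\ell_1+\cdots+\ell_k)/(kL)$ is thus
\[
O\Big(\frac{h\ee^2}{\delta L^2}\Big)=O\Big(\frac\ee{\delta L^3}\Big)=O(L^{-2}).
\]
So this ratio tends to $1$ in probability.

Let $Q$ be the number of the $y_i$ that lie in $\cV$. Given the unlabelled tree, the number of marked vertices of $\cV$ is binomial with parameters $J-1$ and $\delta$. Those on the spine number $O_P(\delta/\ee)$. Moreover, $\delta\ee^{-2}\ge c^2/(\delta L^2)\to\infty$. Hence $Q\sim\delta n/2$ in probability. Comparing $Q$ with the deterministic indices $\lfloor(1\pm\eta)\delta n/2\rfloor$ and letting $\eta\to0$, we obtain
\[
\ell_1+\cdots+\ell_Q=\delta Ln/2+o_P(\kappa).
\]

It remains to compare this sum with $R''$. If a vertex of $\cV$ is not an ancestor of $w(n)$, then it is off the spine and its whole subtree lies in $\cV$. So $|R''-(\ell_1+\cdots+\ell_Q)|$ is at most $h$ times the number of marked ancestors of $w(n)$. Given the unlabelled tree, this bound has mean $h\delta S_n=o_P(1/\ee)$. Therefore $R'=\delta Ln/2+o_P(\kappa)$. By $(ii)$, this is (\ref{goal2}), and the proof is complete. \cqfd

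\end{document}
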